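\documentclass[onecolumn,prl,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rin}{\rho_{\rm in}}
\newcommand{\rout}{\rho_{\rm out}}

\begin{document}

\title{Fractal Law for the Emission Temperature of Semi-classical Chaotic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morita showed that quantum corrections near a hyperbolic fixed point produce thermal emission, and asked whether chaotic systems obey the temperature bound $T\ge\hbar\lambda_L/2\pi$. We study this question for Fermions scattered by a periodically driven anharmonic barrier, reading $T$ from the noise or the entropy of the emitted beam. When the trapped set is a horseshoe of dimension $2d$, we prove that $T$ lies between two constant multiples of $\hbar^{1-d}$. The bound therefore holds by a diverging factor. The lower estimate also holds in a mixed phase space, if a horseshoe separates transmission from reflection. Among hyperbolic transitive trapped sets, the bound is saturated exactly when the set is a single orbit. These results establish the fractal Weyl law for shot noise for a smooth Schr\"odinger equation.
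\end{abstract}

\maketitle

\paragraph*{Introduction.---}
How quantum mechanics limits chaos is a question shared by black hole physics and statistical mechanics. Maldacena, Shenker, and Stanford proposed that the Lyapunov exponent of a thermal system is at most $2\pi T/\hbar$ \cite{MSS}. (We set $k_B=1$.) For a given exponent, this becomes a condition on the temperature \cite{Kurchan},
\begin{align}
T\ge \frac{\hbar}{2\pi}\lambda_L. \label{bound}
\end{align}
It suggests that quantizing a deterministic chaotic system must generate a temperature.

Morita found a mechanism for this \cite{Morita}. Tunneling and reflection at an inverse harmonic barrier with exponent $\lambda$ produce a Fermi-Dirac distribution at $T=\hbar\lambda/2\pi$, which is the particle picture of acoustic Hawking radiation \cite{Giovanazzi}. This barrier is integrable, however, and $\lambda$ belongs to a single fixed point. Whether Eq.~\eqref{bound} holds for the exponent of a whole chaotic system was left open in Ref.~\cite{Morita}, and the later review \cite{Morita2} also calls for a study of chaotic models.

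The theory of shot noise offers a clue. Deterministic scattering is noiseless \cite{BvH}, and Agam, Aleiner, and Larkin argued that noise comes from orbits that stay longer than the Ehrenfest time \cite{AAL}. This predicts a fractional power of $\hbar$. The prediction is supported by semi-classical and numerical studies \cite{noise}, and mixed systems were examined in Ref.~\cite{Sim}. Nonnenmacher and Zworski proved such a law, with the exponent given by a fractal dimension, for the solvable Walsh model of the baker's map along a geometric sequence of $\hbar$ \cite{NZ}. For smooth systems, fractal upper bounds are known for the number of resonances \cite{Sjostrand}. We know of no earlier proof of the noise law for a smooth nonlinear Hamiltonian, in particular of its lower bound, which is what Eq.~\eqref{bound} requires.

In this Letter we prove matching upper and lower bounds for driven barriers, with no loss in the exponent. We then identify when Eq.~\eqref{bound} is saturated. Below, $c$ and $C$ denote positive constants independent of $\hbar\le1$, and $A\asymp B$ means $cB\le A\le CB$. Estimates containing $C_N$ hold for every $N$.

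\paragraph*{Particle motions in a driven barrier.---}
We consider
\begin{align}
H=\frac{p^2}{2}-\frac{x^2}{2}+W(x,t). \label{H}
\end{align}
Here $W$ is smooth, has period $\tau$ in $t$, and has bounded $x$-derivatives of every positive order. It need not be small. The model of Ref.~\cite{Morita} is $W=0$. The coordinates $u=x+p$ and $s=x-p$, in which we measure distances, obey
\begin{align}
\dot u=u-W',\qquad \dot s=-s+W'. \label{eom}
\end{align}
Let $a=\sup|W'|$, and let $F$ be the map over one period. Both $F$ and $F^{-1}$ have bounded derivatives, and $L$ denotes a Lipschitz constant for both.

An orbit escapes once $|u|>a$. We write $\Omega_\pm$ for the open sets on which $u\to\pm\infty$ in the future, that is, the points escaping to the right and to the left. Similarly $s\to\pm\infty$ in the past on $\Omega'_\pm$. The orbits bounded in both directions form the compact trapped set $K\subset\{|u|,|s|\le a\}$.

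A \emph{horseshoe} $\Lambda$ is an infinite compact invariant set that is hyperbolic, locally maximal and transitive. We use the following standard facts and their time reverses \cite{KH,PT,Pesin}.

(H1) The Hausdorff dimension of $\Lambda$ is $2d$, where $0<d<1$ is the largest ratio of entropy to Lyapunov exponent among its ergodic measures. For $r\le1$, the maximal number of $r$-separated points in $\Lambda$ is $\asymp r^{-2d}$.

(H2) Put $J_n(z)=\|DF^n(z)\|$. Call an orbit segment \emph{near} $\Lambda$ if it stays in a small fixed neighborhood of $\Lambda$, apart from a bounded number of steps at its ends. There is $\mu>1$ such that on these segments
\begin{align}
\|DF^{k-i}(F^iz)\|\asymp J_k/J_i\ge c\mu^{k-i}\qquad(0\le i\le k). \label{J}
\end{align}
If two such segments, through $z$ and $w$, stay close at the times $-m,\dots,n$, then their $J_k$ are comparable and
\begin{align}
|z-w|\le C\left(J_n^{-1}+J_{-m}^{-1}\right). \label{close}
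\end{align}
Pseudo-orbits close to $\Lambda$ are shadowed by orbits in $\Lambda$.

(H3) The unstable manifold of any periodic orbit in $\Lambda$ is dense among the points that approach $\Lambda$ in the past. If some of those points lie outside $\Lambda$, there is a periodic point in $\Lambda$ with one unstable branch disjoint from $\Lambda$ (the Newhouse-Palis theorem \cite{PT}).

Facts (H2) and (H3) also hold for a single hyperbolic periodic orbit.

We call $\Lambda$ \emph{separating} if it contains periodic points $y$ and $y'$, possibly equal, with the following properties. One unstable branch of $y$ escapes entirely to one side, while some point of the other branch escapes to the opposite side. The stable branches of $y'$ do the same in the past.

The simplest example is a double barrier with two nondegenerate maxima of equal height, lower in between and monotone outside. Add $\epsilon w(x)\cos\omega t$, where $w$ is a narrow positive bump inside the well. The outer branches of the saddles still escape directly. Along either heteroclinic orbit $x_0(t)$, the Melnikov function is proportional to $\int w(x_0(t))\sin\omega(t+t_0)\,dt$, which is a nonzero sinusoid in $t_0$. Both connections therefore break transversally for small $\epsilon\ne0$ \cite{Wiggins}. The inner branches then reach the opposite side, and the Smale-Birkhoff theorem gives a separating horseshoe.

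The whole set $K$ can also be a horseshoe. A periodic kick with potential $w(x)$ gives
\begin{align}
x_{n+1}+x_{n-1}=h(x_n),\qquad h(x)=2x\cosh\tau-w'(x)\sinh\tau .
\end{align}
Choose $|h(x)|>2|x|$ for $|x|\ge1$. Let $\{|h|\le2\}$ consist of an odd number $b\ge3$ of intervals, each mapped onto $[-2,2]$ with slope $\pm\beta$, where $\beta>2b$. Bounded orbits stay in these intervals, and by the contraction principle each itinerary occurs once. The stretching per step is between $\beta-1$ and $\beta+1$. Hence $K$ is a horseshoe with $\log b/\log(\beta+1)\le d\le\log b/\log(\beta-1)$. By structural stability, $K$ remains a horseshoe when the kick is replaced by a short smooth pulse.

\paragraph*{Temperature of the emission.---}
Let $U$ be the quantum evolution over one period. Equation~\eqref{eom} holds for the Heisenberg operators, so we can define
\begin{align}
\hat u_\infty=\hat u-\int_0^\infty e^{-t}\,W'(\hat x(t),t)\,dt,\qquad
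\hat s_\infty=\hat s-\int_{-\infty}^0 e^{t}\,W'(\hat x(t),t)\,dt .
\end{align}
These operators are self-adjoint, and conjugation by $U$ multiplies them by $e^{\pm\tau}$. In particular,
\begin{align}
\|U^{-n}\hat uU^n-e^{n\tau}\hat u_\infty\|\le a,\qquad
\|U^{-n}\hat sU^n-e^{-n\tau}\hat s_\infty\|\le a. \label{asym}
\end{align}
Let $Q_\pm$ and $P_\pm$ project onto $\pm\hat u_\infty>0$ and $\pm\hat s_\infty>0$. They commute with $U$.

Equation~\eqref{asym} determines the behavior of $U^n\psi$ as $n\to\infty$. Its distribution in $s$ is tight. Its distribution in $u$ runs to $\pm\infty$ if $\psi=Q_\pm\psi$, and is tight if $\hat u_\infty\psi=0$. In the last case the forward orbit of $\psi$ is precompact, so $\psi$ is a superposition of eigenvectors of $U$, which we call bound states. Conversely, the spectral measure of $\hat u_\infty$ in an eigenvector is dilation invariant, and is thus concentrated at zero. The same argument applies to $\hat s_\infty$, so both kernels equal the space of bound states.

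As in Ref.~\cite{Morita} with a large Fermi energy, we fill all states incoming from the left. With $P=P_-$ and $Q=Q_+$, the occupation matrix of the beam emitted to the right is
\begin{align}
\hat n=QPQ .
\end{align}
The projection $\Pi$ onto $1\le|\hat u_\infty|<e^\tau$ selects the states emitted in one period. We write $\tr Y=\Tr\Pi Y\Pi$ for the trace per period. Then $\tr\hat n(1-\hat n)$ is the shot noise per period \cite{Lesovik}, and the trace of $-\hat n\log\hat n-(1-\hat n)\log(1-\hat n)$ is the emitted entropy \cite{KL}. Both vanish for deterministic scattering.

More generally, take any continuous $f$ with $c\,n(1-n)\le f(n)\le C[n(1-n)]^\gamma$ on $[0,1]$, for some $0<\gamma\le1$. We define $T_f$ as the temperature of the thermal beam with the same reading,
\begin{align}
\tr f(\hat n)=\frac{\tau}{2\pi\hbar}\int dE\; f\!\left(\frac{1}{e^{E/T_f}+1}\right). \label{Tf}
\end{align}
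The right-hand side is a constant times $T_f/\hbar$. For the inverse harmonic barrier with exponent $\lambda$, the operator $\hat n$ is multiplication by $1/(e^{-2\pi E/\hbar\lambda}+1)$ \cite{Morita}, and $\Pi$ is a window of length $\tau$ in the time conjugate to $E$. Thus every $T_f$ equals Morita's temperature $\hbar\lambda/2\pi$.

\medskip
\noindent\textbf{Theorem.} \emph{The following hold for every such $f$ as $\hbar\to0$.}

(A) \emph{If $F$ has a separating horseshoe of dimension $2d$, then $T_f\ge c\,\hbar^{1-d}$. Nothing is assumed about the rest of $K$.}

(B) \emph{If $K$ is a horseshoe of dimension $2d$, then it is separating, and}
\begin{align}
T_f\asymp\hbar^{1-d}. \label{main}
\end{align}

(C) \emph{If $K$ is one hyperbolic periodic orbit with Lyapunov exponent $\lambda_L$, then $T_f=\frac{\hbar\lambda_L}{2\pi}(1+o(1))$.}
\medskip

Every Lyapunov exponent of the system is at most $\tau^{-1}\log L$. So in cases (A) and (B), Eq.~\eqref{bound} holds for all of them when $\hbar$ is small.

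We record two identities for the proof. Let $\Xi=i[Q,P]$ and $A=QP(1-Q)$. Then $\Xi^2=AA^*+A^*A$ and $AA^*=\hat n(1-\hat n)$. The projections $U^n\Pi U^{-n}$ add up to the identity on the complement of the bound states. Inserting this sum gives $\tr AA^*=\tr A^*A$, and hence
\begin{align}
\hat n(1-\hat n)\le\Xi^2,\qquad \tr\Xi^2=2\tr\hat n(1-\hat n). \label{Xi}
\end{align}
Next, let $Y=Y^*$ commute with $U$ and vanish on the bound states, and let $\{e_j\}$ be an orthonormal basis of the range of $\Pi$. If $X\ge0$, or if $YXY$ is trace class, then
\begin{align}
\Tr YXY=\sum_j\sum_{n\in\mathbb Z}\langle U^nYe_j,XU^nYe_j\rangle,\qquad \tr Y^2=\sum_j\|Ye_j\|^2 . \label{unfold}
\end{align}

\paragraph*{Stability of the classical escape.---}
We first measure how much an orbit must be disturbed to change its fate. The construction follows the spirit of Conley's chains \cite{Conley} and of the escape functions of Ref.~\cite{Sjostrand}. Fix $1<\nu\le\min(\mu,e^\tau,L)$, and define the \emph{margins}
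\begin{align}
\rho_\pm(z)=\inf\Big\{|z_0-z|+\sum_{i=1}^k\nu^{-i}|z_i-Fz_{i-1}|\;:\;k\ge0,\ z_k\notin\Omega_\pm\Big\}.
\end{align}
We call the minimized quantity the cost of the chain $z_0,\dots,z_k$. Prolonging a chain by a true orbit costs nothing. The margins are 1-Lipschitz, vanish outside $\Omega_\pm$, and satisfy
\begin{align}
\nu\rho_\pm\le\rho_\pm\circ F\le L\rho_\pm,\qquad (\pm u-a)_+\le\rho_\pm\le(\pm u+a)_+ . \label{rho}
\end{align}
The first pair follows by adding or deleting the first point of a chain. The lower bound in the second pair follows because $(\pm u-a)_+$ is 1-Lipschitz, vanishes outside $\Omega_\pm$, and grows by at least $e^\tau$ under $F$. The upper bound uses a single jump. It follows that $\rho_\pm>0$ on $\Omega_\pm$.

We define $\rho'_\pm$ in the same way from $F^{-1}$ and $\Omega'_\pm$, and put
\begin{align}
\rout=\max(\rho_+,\rho_-),\qquad \rin=\max(\rho'_+,\rho'_-),\qquad \rho=\max(\rout,\rin).
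\end{align}
Each estimate below has a time-reversed version, which we use freely.

For a segment $z,\dots,F^nz$ near $\Lambda$, we claim
\begin{align}
\rho_\pm(z)&\ge c\min\{1,\rho_\pm(F^nz)\}/J_n, \label{pull}\\
F^n(z+\Delta)&=F^nz+DF^n(z)\Delta+O(|\Delta|^2J_n^2)\qquad(|\Delta|J_n\le c). \label{lin}
\end{align}
Take a chain of at least $n$ steps with jumps $j_i$ and cost $r\le c/J_n$. Its deviations $\Delta_k=z_k-F^kz$, with $\Delta_{-1}=0$, satisfy
\begin{align}
\Delta_k=\sum_{i=0}^kDF^{k-i}(F^iz)\left[j_i+O(|\Delta_{i-1}|^2)\right].
\end{align}
By Eq.~\eqref{J}, the jumps contribute at most $CrJ_k$. Inductively, the quadratic terms contribute at most $Cr^2J_k\sum_{i\le k}J_i\le C(rJ_k)^2$. Hence $|\Delta_k|\le CrJ_k$ for $k\le n$, and the case of a single jump gives Eq.~\eqref{lin}. The remainder of the chain shows that $\rho_\pm(z_n)\le\nu^nr$. Thus $\rho_\pm(F^nz)\le CrJ_n$, which proves Eq.~\eqref{pull}.

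\paragraph*{Quantum corrections to the escape.---}
Put $\ell=\sqrt\hbar$, and let $\phi_z$ be the coherent state at $z$. The map $(\cB\psi)(z)=\langle\phi_z,\psi\rangle$ is an isometry into $L^2(dm)$, where $dm=dx\,dp/2\pi\hbar$. Under the Husimi density $|\cB\psi|^2$, each linear coordinate has its quantum distribution convolved with a Gaussian of width $O(\ell)$.

We need wave packet propagation only over a fixed number of periods \cite{Hepp}. In the frame moving with a classical orbit $x_t$, and in the variable $\xi=(x-x_t)/\ell$, the full potential $V$ becomes
\begin{align}
\hbar^{-1}\left[V(x_t+\ell\xi)-V(x_t)-\ell\xi V'(x_t)\right]=\tfrac12V''(x_t)\xi^2+O(\ell|\xi|^3).
\end{align}
Its derivatives of order two and higher are bounded uniformly in the orbit and in $\hbar$. A Schwartz profile therefore stays bounded in the Schwartz space, and it follows the linearized dynamics up to a phase and an error $O(\ell)$. In particular,
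\begin{align}
|\langle\phi_{z'},U\phi_z\rangle|\le C_N\left(1+|z'-Fz|/\ell\right)^{-N}. \label{kernel}
\end{align}

The margins extend this control to infinite time. Put $\tilde U=\cB U\cB^*$. Let $E_n$ be the indicator function of the set where a chosen margin, $\rho_\pm$ or $\rout$, is at least $\nu^{n/2}r$. By Eq.~\eqref{rho}, the image of the $n$th set lies at distance at least $c\nu^{n/2}r$ from the complement of the next one. Schur's test and Eq.~\eqref{kernel} give $\|(1-E_{n+1})\tilde UE_n\|\le C_N(\ell/r)^N\nu^{-nN/2}$. Summing these errors, we find
\begin{align}
\|(E\tilde U)^nE_0-E_n\tilde U\cdots E_1\tilde UE_0\|\le C_N(\ell/r)^N \label{tele}
\end{align}
uniformly in $n\ge1$, for any indicator function $E\ge E_1$.

Take $E=1$ and the margin $\rho_\pm$. If $Q_\pm\chi=0$, then $E_n\cB U^n\chi\to0$ by Eqs.~\eqref{asym} and \eqref{rho}. Since $\langle\chi,\cB^*E_0\varphi\rangle=\langle\cB U^n\chi,\tilde U^nE_0\varphi\rangle$, the limit $n\to\infty$ yields
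\begin{align}
\|(1-Q_\pm)\,\cB^*1_{\{\rho_\pm\ge r\}}\|\le C_N(\ell/r)^N. \label{fate}
\end{align}
Thus a state whose margin is much larger than $\sqrt\hbar$ has its classical fate.

We also need packets whose margin is only of order $\ell$. At $z\in\Lambda$, take unstable and stable vectors $e^u,e^s$ of length $\asymp1$, and put $\kappa=dx\wedge dp\,(e^u,e^s)$. Let $D$ be the unitary operator, unique up to a phase, such that
\begin{align}
D^*(\hat x,\hat p)D=z+\ell\left(e^u\,\xi-i\kappa^{-1}e^s\,\partial_\xi\right).
\end{align}
Fix a compact set $I$ and a profile $g$ supported in $I$. Then, uniformly in $z$ and in the vectors,
\begin{align}
\rho_\pm(z+\ell ve^u)\ge c\ell\ \text{ for all }v\in I\quad\Longrightarrow\quad\|(1-Q_\pm)Dg\|\to0\quad(\hbar\to0). \label{packet}
\end{align}
To see this, first take $g$ smooth. For fixed $k$, the state $U^kDg$ is, up to $o(1)$, the same profile in the frame $DF^ke^u,DF^ke^s$ at $F^kz$. Its Husimi density lies within $R\ell$ of $F^k(z+\ell Ie^u)$, except for a weight that tends to zero as $R\to\infty$, uniformly in $k$. On this region $\rho_\pm\ge(c\nu^k-R)\ell$. Apply Eq.~\eqref{fate}, and take $\hbar\to0$, $k\to\infty$ and $R\to\infty$ in this order. General $g$ follows by approximation, since the hypothesis extends to a neighborhood of $I$. The reversed statement concerns $P_\pm$, $\rho'_\pm$, $e^s$, and profiles whose Fourier transform is supported in $\kappa I$.

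\paragraph*{Emission from a horseshoe.---}
We now prove (A). We will construct $c\hbar^{-d}$ packets on which $P$ and $Q$ fail to commute, and show that they contribute separately to the noise per period.

\emph{Step 1: the centers.} Parametrize the unstable manifold of $y$ by a smooth curve $\iota$ with $\iota(0)=y$ and $F^q\iota(v)=\iota(\sigma v)$, where $q$ is a period of $y$ and $\sigma>1$. The sets $S_\pm=\iota^{-1}(\Omega_\pm)$ are open, nonempty and invariant under multiplication by $\sigma$. So both contain arbitrarily long intervals, and by assumption one contains an open half-line ending at $0$. Define $S'_\pm$ and $\sigma'$ similarly from $y'$.

Fix any compact sets $I_\pm\subset S_\pm$ and $I'_\pm\subset S'_\pm$. We claim that, for small $\hbar$, there is a $C\ell$-dense set of points $z\in\Lambda$, with vectors $1\le|e^u|\le\sigma$ and $1\le|e^s|\le\sigma'$, such that
\begin{align}
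\rho_\pm(z+\ell ve^u)\ge c\ell\quad(v\in I_\pm),\qquad \rho'_\pm(z+\ell ve^s)\ge c\ell\quad(v\in I'_\pm). \label{centers}
\end{align}
The constants depend on the compact sets. However, $|\kappa|$ stays in a compact subset of $(0,\infty)$ that does not depend on them.

Take $w\in\Lambda$ and a small $\eta>0$. Follow the orbit of $w$ in both directions until its stretching first exceeds $\eta/\ell$. By transitivity, the two ends can be joined to $y$ and $y'$ by pseudo-orbits of bounded length. Shadowing and Eq.~\eqref{close} give $z\in\Lambda$ with $|z-w|\le C\ell/\eta$. Moreover, $F^nz$ lies on the local stable manifold of $y$ for some $n$ with $\ell J_n\le C\eta$, and likewise for $y'$ in the past.

The orbit of $F^nz$ and its unstable direction converge exponentially to those of $y$. We can therefore choose the length and sign of $e^u$ so that, for some integer $j_0$ and a fixed $\theta<1$,
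\begin{align}
\ell\,DF^{n+qj}(z)e^u=\sigma^{j-j_0}\left[\iota'(0)+O(\theta^j)\right],\qquad \sigma^{-j_0}\le C\eta .
\end{align}
Let $\epsilon=\sigma^{-k}$ be small, and put $j=j_0-k$. For $v\in I_\pm$, Eq.~\eqref{lin} gives
\begin{align}
F^{n+qj}(z+\ell ve^u)=\iota(\epsilon v)+O(\epsilon^2+\theta^j). \label{land}
\end{align}
Equation~\eqref{pull}, applied from $\iota(\epsilon v)$ to $\iota(v)$, gives $\rho_\pm(\iota(\epsilon v))\ge c\epsilon$ with $c$ independent of $\epsilon$. Choose first $\epsilon$ and then $\eta$ so that the error in Eq.~\eqref{land} is below $c\epsilon/2$. Since $\ell J_{n+qj}\asymp\epsilon$, a second use of Eq.~\eqref{pull} proves the first half of Eq.~\eqref{centers}. The second half is its time reverse.

\emph{Step 2: the profiles.} Let $S$ be the one of $S_\pm$ that contains the half-line, and let $\bar S$ be the other. Define $S'$ and $\bar S'$ likewise. Fix $\kappa$. Since $\bar S$ and $\bar S'$ contain long intervals, there is a normalized Gaussian $\psi$ whose norm outside a compact subset of $\bar S$ is below $1/10$, and whose Fourier transform has the same property for $\kappa\bar S'$.

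A nonzero $L^2$ function and its Fourier transform cannot both vanish on half-lines, by the uniqueness theorem for Hardy functions. Taking orthogonal complements, we find Schwartz functions $g_1,g_2$ with
\begin{align}
\|\psi-g_1-g_2\|<1/10 ,
\end{align}
where $g_1$ has compact support in $S$ and the Fourier transform of $g_2$ has compact support in $\kappa S'$. These conditions are open in $\kappa$, so finitely many triples $(\psi,g_1,g_2)$ cover all possible $\kappa$. We choose the compact sets of Step 1 large enough for all these triples.

Let $\bar Q=Q$ if $\bar S=S_+$, and $\bar Q=1-Q$ otherwise. Let $\bar P=P$ if $\bar S'=S'_-$, and $\bar P=1-P$ otherwise. At each center, Eq.~\eqref{packet} and its reverse give
\begin{align}
\|\bar P\bar QD\psi\|\ge\tfrac{8}{10}-o(1),\qquad \bar QDg_1=o(1),\qquad \bar PDg_2=o(1).
\end{align}
Thus $\|\bar P\bar QDg_2\|\ge\frac7{10}-o(1)$, whereas $\bar Q\bar PDg_2=o(1)$. For small $\hbar$, therefore,
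\begin{align}
\|\Xi Dg_2\|\ge1/2 . \label{signal}
\end{align}
This argument uses no information about orbits that fail to escape, which is why a mixed phase space is allowed.

\emph{Step 3: first passage.} Different packets might describe the same scattering state at different times. To exclude this overcounting, consider a shell $Z=\{r\le\rin<\nu^{1/2}r\}$, and put
\begin{align}
E=1_{\{\rin\ge\nu^{1/2}r\}},\qquad R_k=\cB^*(E\tilde U^*)^k(1-E).
\end{align}
For any state $\chi$, the vectors $\varphi_k=(\tilde UE)^k\cB\chi$ obey $\|R_k^*\chi\|^2\le\|\varphi_k\|^2-\|\varphi_{k+1}\|^2$. Hence $\sum_k\|R_k^*\chi\|^2\le\|\chi\|^2$.

Let $B$ be a weak limit point of the averages $m^{-1}\sum_{k=1}^mU^kR_k$. For each $n\ge0$, the corresponding averages of $U^kR_{k+n}$ tend to $U^{-n}B$. Convexity and weak lower semicontinuity of the norm give $\sum_{n\ge0}\|B^*U^n\chi\|^2\le\|\chi\|^2$. Replacing $\chi$ by its backward iterates extends this sum to all $n\in\mathbb Z$. Equation~\eqref{unfold} with $X=BB^*$ now gives the first of the estimates
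\begin{align}
\|\Xi B\|_{\rm HS}^2\le\tr\Xi^2,\qquad \|(B-\cB^*)1_Z\|\le C\ell/r ,
\end{align}
where HS denotes the Hilbert-Schmidt norm. The second holds for every $U^kR_k$, and hence for $B$. Indeed, the reverse of Eq.~\eqref{tele}, used with this $E$ and with $E=1$, lets us replace $(E\tilde U^*)^k1_Z$ by $\tilde U^{*k}1_Z$.

Adding up the shells that cover $\mathcal Z=\{M\ell\le\rin\le M'\ell\}$, we obtain
\begin{align}
\Xi\,\cB^*1_{\mathcal Z}=X_1+X_2,\qquad \|X_1\|_{\rm HS}^2\le C\left[1+\log(M'/M)\right]\tr\Xi^2,\qquad\|X_2\|\le C/M, \label{split}
\end{align}
with $C$ independent of $M$ and $M'$.

\emph{Step 4: counting.} For each center put $\varphi_z=\cB U^{-k}Dg_2$. Since $\Xi$ commutes with $U$, Eq.~\eqref{signal} gives $\|\Xi\cB^*\varphi_z\|\ge1/2$. Truncate $\varphi_z$ to the points within $R\ell$ of $F^{-k}(z+\ell I'e^s)$, where $I'$ is the compact set chosen in $S'$. As in the proof of Eq.~\eqref{packet}, we can fix $R$, independently of $k$, so that the discarded part has norm below $1/10$ for small $\hbar$.

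The truncated vector $\varphi'_z$ is supported within $M'\ell$ of $F^{-k}z$, for some $M'$ depending on $k$. Its support lies in $\mathcal Z$ with $M=c\nu^k-R$, by Eq.~\eqref{centers} and because $\rin$ vanishes on $\Lambda$. Fix $k$ so large that $\|X_2\|\|g_2\|\le1/10$. Since $\|\Xi\|\le1$, we get $\|X_1\varphi'_z\|\ge3/10$.

By (H1), we can select $c\ell^{-2d}$ centers separated by more than $2L^kM'\ell$. Their vectors $\varphi'_z$ have disjoint supports and bounded norms. Hence $\|X_1\|_{\rm HS}^2\ge c\hbar^{-d}$. Equations~\eqref{split} and \eqref{Xi} give $\tr f(\hat n)\ge c\hbar^{-d}$, which proves (A).

\paragraph*{Upper bound on the emission.---}
Now let $K$ be as in (B) or (C), and take $\Lambda=K$. We need two classical facts. Both use the box $|u|,|s|\le a+1$, which a forward orbit can leave only through $|u|>a+1$.

First, the unstable manifold of every periodic point meets both $\Omega_+$ and $\Omega_-$. Indeed, the line $s=0$ meets both sets, so it contains a boundary point of its intersection with $\Omega_+$. This point never escapes. Nearby points of $\Omega_+$ stay in the box for arbitrarily long times. Their exit points accumulate at a point of $\Omega_+$ whose whole past lies in the box, and therefore approaches $K$. The same holds for $\Omega_-$, and the density in (H3) proves the assertion.

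The free branch provided by (H3) is connected and all its points escape, so it lies in only one of $\Omega_\pm$. With the reversed argument, this shows that $K$ is separating in case (B). The lower bound in Eq.~\eqref{main} then follows from (A).

Second,
\begin{align}
\rho(z)\ge c\,\dist(z,K). \label{dist}
\end{align}
Outside the box this follows from Eq.~\eqref{rho}. Inside, let $n$ and $-m$ be the exit times, possibly infinite. Since $K$ is the maximal invariant set of the box, compactness shows that the segment between them is near $K$. Equation~\eqref{pull} gives $\rout\ge c/J_n$ and $\rin\ge c/J_{-m}$. Shadowing and Eq.~\eqref{close} then give Eq.~\eqref{dist}.

We count the emission as a flux through a dividing surface, as in reaction rate theory \cite{Miller}. Our surface is where the two margins are equal:
\begin{align}
G=\cB^*1_{\{\rout>\rin\}}\cB,\qquad \Phi=U^{-1}GU-G.
\end{align}
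If $\chi$ is orthogonal to the bound states, Eqs.~\eqref{asym} and \eqref{rho} show that $\langle U^n\chi,GU^n\chi\rangle$ tends to $\|\chi\|^2$ as $n\to+\infty$ and to $0$ as $n\to-\infty$. Put $Y=f(\hat n)^{1/2}$ and $X=\Phi$ in Eq.~\eqref{unfold}. The sum over $n$ telescopes, and we obtain
\begin{align}
\tr f(\hat n)=\Tr Y\Phi Y=\iint\langle\phi_z,\Phi\phi_{z'}\rangle\langle Y\phi_{z'},Y\phi_z\rangle\,dm(z)\,dm(z'). \label{flux}
\end{align}
The required convergence in trace norm follows from Eq.~\eqref{dist} and the estimate
\begin{align}
|\langle\phi_z,\Phi\phi_{z'}\rangle|\,\|Y\phi_z\|\le C_N\left(1+|z-z'|/\ell\right)^{-N}\left(1+\rho(z)/\ell\right)^{-N}. \label{dom}
\end{align}

It suffices to prove the two decays in Eq.~\eqref{dom} separately and take their geometric mean. The decay in $|z-z'|$ follows from Eq.~\eqref{kernel}. For the decay in $\rho=\rho(z)$, put $\delta=1/4L^2$ and distinguish two cases.

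If both $\rin(z)$ and $\rout(z)$ are at least $\delta\rho$, then Eq.~\eqref{fate} and its reverse make $\phi_z$ an eigenvector of both $P$ and $Q$, up to $C_N(\ell/\rho)^N$. So $\|\Xi\phi_z\|\le C_N(\ell/\rho)^N$. Jensen's inequality and Eq.~\eqref{Xi} give $\|Y\phi_z\|\le C\|\Xi\phi_z\|^\gamma$, which is the desired decay.

Otherwise one margin is below $\delta\rho$. Each margin changes by at most a factor $L$ under $F$. Hence the balls of radius $\delta\rho$ around $z$ and $Fz$ lie on the same side of the dividing surface. Equation~\eqref{kernel} then gives $\|\Phi\phi_z\|\le C_N(\ell/\rho)^N$. This completes the proof of Eq.~\eqref{dom}.

By (H1), the $r$-neighborhood of $K$ has area at most $C(r^{2-2d}+r^2)$. Summing over dyadic $r\ge\ell$, we conclude that
\begin{align}
\tr f(\hat n)\le C_N\int\left(1+\dist(z,K)/\ell\right)^{-N}dm(z)\le C\hbar^{-d}.
\end{align}
This proves (B).

\paragraph*{Saturation of the bound.---}
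Finally let $K$ be one orbit of period $q$. By the first classical fact, the two unstable branches at each of its points escape to opposite sides. The multipliers of $F^q$ are therefore positive, and each of the $q$ zeros of $z-F^qz$ has index $-1$. By Eq.~\eqref{eom}, $F^q$ differs from its form at $W=0$ by a bounded term, so the total index is $-1$. Hence $q=1$, and $K$ is a fixed point $y$.

Take $D$ centered at $y$, with $e^u$ pointing along the branch in $\Omega_+$ and $e^s$ along the branch in $\Omega'_-$. Equation~\eqref{pull} gives $\rho_\pm(y\pm ve^u)\ge cv$ for small $v>0$, and likewise in the past. By Eq.~\eqref{packet}, we have the strong limits
\begin{align}
D^*QD\to1_{\{\xi>0\}},\qquad D^*PD\to1_{\{-i\kappa^{-1}\partial_\xi>0\}}.
\end{align}
Thus $D^*YD$ also converges strongly. Up to a phase, $D^*UD$ tends to the dilation $U_0$ by $e^{\lambda_L\tau}$. These limits are the operators of the inverse harmonic barrier with exponent $\lambda_L$. The sign of $\kappa$ only exchanges $E$ with $-E$, which does not affect Eq.~\eqref{Tf}.

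Every sequence $\hbar\to0$ has a subsequence along which $D^*GD$ converges weakly to some $G_0$. The margin $\rin$ vanishes on the unstable manifold, and $\rout$ vanishes on the stable one. By Eq.~\eqref{dist}, the set $\{\rout>\rin\}$ therefore contains a fixed cone around the unstable direction near $y$, and avoids one around the stable direction. So $\langle U_0^n\chi,G_0U_0^n\chi\rangle$ again goes from $0$ to $\|\chi\|^2$.

In the variables $(z-y)/\ell$ and $(z'-y)/\ell$, Eqs.~\eqref{dist} and \eqref{dom} bound the integrand of Eq.~\eqref{flux} by an integrable function independent of $\hbar$. The bound passes to the limit, so the flux formula also holds for the limiting operators. By dominated convergence, $\tr f(\hat n)$ tends to its value for the inverse harmonic barrier. This value does not depend on the subsequence, and (C) follows.

\paragraph*{Discussions.---}
A hyperbolic transitive trapped set is either one periodic orbit or a horseshoe. Within this class, our theorem settles the status of Eq.~\eqref{bound} at leading order in $\hbar$. The bound always holds, and it is saturated exactly when there is no chaos. The saturation by an integrable system noted in Ref.~\cite{Morita} thus survives anharmonicity and driving as long as a single hyperbolic orbit is trapped. For a horseshoe, $2\pi T/\hbar\lambda_L$ is instead of the order of the number of Planck cells needed to cover it.

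The theorem also counts the modes that carry the emission. Eigenvalues of $\hat n$ outside $[\delta,1-\delta]$ contribute at most $\sqrt\delta\,\tr[\hat n(1-\hat n)]^{1/2}\le C\sqrt\delta\,\hbar^{-d}$ to the noise. In case (B), for every sufficiently small fixed $\delta$, we therefore have
\begin{align}
\tr 1_{[\delta,1-\delta]}(\hat n)\asymp\hbar^{-d}.
\end{align}
This is a two-sided fractal Weyl law for the transmission eigenvalues. For uniform stretching and dwell time $\tau_d$, one has $d=1-1/\lambda_L\tau_d$, and we recover the power predicted in Ref.~\cite{AAL}.

Our results have limits. In the chaotic case $T_f$ is an effective temperature. Its exponent is the same for all $f$, but we have not shown that the spectrum is of Fermi-Dirac form, nor that $T_f/\hbar^{1-d}$ converges. The constants depend on $W$, so a weak drive may require a very small $\hbar$ before the enhancement appears. Part (A) says nothing about chaos that does not separate the two exits. Extensions to more degrees of freedom and to interacting Fermions remain open.

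\begin{thebibliography}{99}
\bibitem{MSS} J.~Maldacena, S.~H.~Shenker, and D.~Stanford, JHEP {\bf 08}, 106 (2016).
\bibitem{Kurchan} J.~Kurchan, J. Stat. Phys. {\bf 171}, 965 (2018).
\bibitem{Morita} T.~Morita, Phys. Rev. Lett. {\bf 122}, 101603 (2019), arXiv:1902.06940; see also arXiv:1801.00967.
\bibitem{Giovanazzi} S.~Giovanazzi, Phys. Rev. Lett. {\bf 94}, 061302 (2005).
\bibitem{Morita2} T.~Morita, \emph{Analogous Hawking Radiation in Butterfly Effect}, arXiv:2101.02435.
\bibitem{BvH} C.~W.~J.~Beenakker and H.~van Houten, Phys. Rev. B {\bf 43}, 12066 (1991).
\bibitem{AAL} O.~Agam, I.~Aleiner, and A.~Larkin, Phys. Rev. Lett. {\bf 85}, 3153 (2000).
\bibitem{noise} P.~G.~Silvestrov, M.~C.~Goorden, and C.~W.~J.~Beenakker, arXiv:cond-mat/0302204; J.~Tworzyd{\l}o, A.~Tajic, H.~Schomerus, and C.~W.~J.~Beenakker, arXiv:cond-mat/0304327; R.~S.~Whitney and Ph.~Jacquod, Phys. Rev. Lett. {\bf 96}, 206804 (2006); P.~W.~Brouwer, arXiv:0706.1487.
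\bibitem{Sim} H.-S.~Sim and H.~Schomerus, arXiv:cond-mat/0203091.
\bibitem{NZ} S.~Nonnenmacher and M.~Zworski, Commun. Math. Phys. {\bf 269}, 311 (2007), arXiv:math-ph/0505034, Theorem 2.
\bibitem{Sjostrand} J.~Sj\"ostrand, Duke Math. J. {\bf 60}, 1 (1990); S.~Nonnenmacher, J.~Sj\"ostrand, and M.~Zworski, Ann. of Math. {\bf 179}, 179 (2014).
\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems} (Cambridge, 1995).
\bibitem{PT} J.~Palis and F.~Takens, \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations} (Cambridge, 1993), Chap.~4 and Appendix~2; S.~Newhouse and J.~Palis, in \emph{Dynamical Systems}, edited by M.~M.~Peixoto (Academic Press, 1973).
\bibitem{Pesin} H.~McCluskey and A.~Manning, Ergodic Theory Dynam. Systems {\bf 3}, 251 (1983); Ya.~B.~Pesin, \emph{Dimension Theory in Dynamical Systems} (Chicago, 1997), Chap.~7.
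\bibitem{Wiggins} S.~Wiggins, \emph{Introduction to Applied Nonlinear Dynamical Systems and Chaos} (Springer, 1990).
\bibitem{Lesovik} G.~B.~Lesovik, JETP Lett. {\bf 49}, 592 (1989); M.~B\"uttiker, Phys. Rev. Lett. {\bf 65}, 2901 (1990).
\bibitem{KL} I.~Klich and L.~Levitov, Phys. Rev. Lett. {\bf 102}, 100502 (2009).
\bibitem{Conley} C.~Conley, \emph{Isolated Invariant Sets and the Morse Index} (AMS, 1978).
\bibitem{Hepp} K.~Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974); M.~Combescure and D.~Robert, Asymptot. Anal. {\bf 14}, 377 (1997).
\bibitem{Miller} W.~H.~Miller, S.~D.~Schwartz, and J.~W.~Tromp, J. Chem. Phys. {\bf 79}, 4889 (1983).
\end{thebibliography}

\end{document}
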